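\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\trd}{trd}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}

\begin{document}

\title[A complete curve in the trigonal locus]{A complete curve in the trigonal locus of genus 6 and trigonal fibrations of large slope}
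\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-isotrivial family of hyperelliptic curves over a complete base always has singular fibers, and in each genus its slope is bounded away from 12. We show that both statements fail for complex trigonal curves. We construct a Kodaira fibration of genus 6 whose general fiber is trigonal, and we prove that in every genus the supremum of the slopes of trigonal fibrations is 12.
\end{abstract}

\maketitle

All varieties in this paper are complex. For $g\ge 3$, let $\Hc_g\subset\Tc_g\subset\Mc_g$ be the closed loci of smooth curves of gonality $2$ and of gonality at most $3$, respectively. Both are irreducible. The hyperelliptic locus $\Hc_g$ has dimension $2g-1$. The trigonal locus $\Tc_g$ is all of $\Mc_g$ for $g\le 4$, and is a proper subvariety of dimension $2g+1$ for $g\ge5$.

It is classical that $\Mc_g$ contains complete curves. Equivalently, there exist \emph{Kodaira fibrations} of genus $g$, that is, non-isotrivial smooth families over a projective curve \cite{Kod}. Deciding which special loci in $\Mc_g$ contain a complete curve is a more delicate matter, and questions of this kind go back to Harris \cite{Har}; see also \cite{CY}. For the stratification by gonality, the situation is clear on either side of $\Tc_g$. The locus $\Hc_g$ is affine, and so contains no complete curve. On the other hand, Gonz\'alez-D\'iez and Harvey \cite{GH} (see also \cite{Ste}) found for each $g\ge4$ a complete curve of double covers of a fixed genus $2$ curve, and these have gonality at most $4$.

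This leaves gonality 3, where we know of no example over $\CC$ for any $g\ge5$. The usual existence proof, by general hyperplane sections of the Satake compactification, does not apply. The closure of $\Tc_g$ contains the products of an elliptic curve with a trigonal Jacobian of genus $g-1$, and these form a divisor in it.

The question has a numerical counterpart. For a family of stable curves over a projective curve, with smooth general fiber and non-constant moduli, write $\lambda$ and $\delta$ for the degrees of the Hodge and boundary classes. The \emph{slope} of the corresponding semistable fibration $h$ is
\[
 \frac{K_h^2}{\deg h_*\omega_h}=12-\frac{\delta}{\lambda}\,.
\]
It is at most $12$, with equality exactly for Kodaira fibrations. For hyperelliptic fibrations of a given genus the slope is at most a constant smaller than $12$, by results of Matsusaka and Xiao, and Enokizono proved an upper bound for cyclic triple covers of ruled surfaces; see \cite{Eno} for both. For arbitrary trigonal fibrations, the work of Stankova \cite{Sta}, Barja--Stoppino \cite{BS} and Deopurkar--Patel \cite{DP} bounds the slope from below. We show that the trigonal locus can contain complete curves when $g\geq 5$, and we determine the best upper bound for the slope in every genus.

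\begin{theorem}\label{thm:main}
\begin{enumerate}
\item\label{item:1} The locus $\Tc_6$ contains a complete curve. More precisely, there is a Kodaira fibration of genus $6$ whose fibers all have gonality at most $3$, with equality for all but finitely many of them.
\item\label{item:2} Let $g\ge3$, let $V\subset\Mc_g$ be an irreducible closed subvariety strictly containing $\Hc_g$, and let $\varepsilon>0$. Then a general curve in $V$ is a fiber of a semistable fibration of slope greater than $12-\varepsilon$ whose smooth fibers all lie in $V$. In particular, the supremum of the slopes of trigonal fibrations of genus $g$ is $12$.
\end{enumerate}
\end{theorem}

Thus $\Hc_g$ is maximal among the irreducible closed subvarieties of $\Mc_g$ on which the slope stays away from $12$.

The curves in item \eqref{item:1} are double covers of genus $3$ curves, branched at two points. Zaal \cite{Zaa} used such covers to construct complete subvarieties of $\Mc_6$ in positive characteristic; see also \cite{Cho}. He keeps the two branch points apart by means of Keel's semi-ampleness theorem, which is not available over $\CC$. We use instead a map to an elliptic curve, as \cite{GH} does for a fixed curve. Since our genus $3$ curve varies, this requires the following.

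\begin{proposition}\label{prop:genus3}
Let $E$ be an elliptic curve without complex multiplication. There exist a Kodaira fibration $Y\to W$ of genus $3$ and a morphism $f:Y\to E$ that is non-constant on every fiber.
\end{proposition}

\begin{remark}
We do not decide whether $\Tc_g$ contains a complete curve for $g=5$ or for $g\ge7$. In these genera item \eqref{item:2} only says that no inequality between $\lambda$ and $\delta$ can exclude one. Also, the complete curve that we construct meets $\Hc_6$, and we do not know whether $\Tc_6\setminus\Hc_6$ contains a complete curve.
\end{remark}

\begin{remark}
Every fiber of our genus $6$ family maps onto $E$. As a given curve covers only countably many elliptic curves, varying $E$ yields uncountably many complete curves in $\Tc_6$.
\end{remark}

\section{Review of quaternionic abelian surfaces and Hodge classes}

\subsection{Abelian surfaces with quaternionic multiplication}\label{sec:qm}
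We refer to \cite[Ch.~9]{BL} for the following classical construction. Let $D$ be an indefinite quaternion division algebra over $\QQ$, with an identification $D\otimes\RR\simeq M_2(\RR)$. Let $\Lambda\subset D$ be a maximal order, and let $\Gamma$ be a torsion-free subgroup of finite index in the group of units of $\Lambda$ of reduced norm $1$. The curve $W\coloneqq\Gamma\backslash\HH$ is projective, and the tori $\CC^2/\Lambda\cdot\binom{\tau}{1}$, for $\tau\in\HH$, form a non-isotrivial family of abelian surfaces $A\to W$ with $D\subset\End^0(A_w)$ for all $w\in W$. The first homology of a fiber is $\Lambda$, and the monodromy acts on it by right multiplication.

For $\mu\in D$ of reduced trace zero, the alternating form $(x,y)\mapsto\trd(\mu x\bar y)$ is monodromy invariant and has type $(1,1)$ on every fiber. Those of these forms that are integral on $\Lambda$ make up a saturated sublattice
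\[
 N\subset H^2(A_w,\ZZ)
\]
of rank $3$. One of the two components of $\{\mu^2<0\}$ is an open cone in $N\otimes\RR$ whose integral points are ample on every fiber.

We will use that \emph{every elliptic curve $F\subset A_w$ has complex multiplication}. Indeed, $A_w$ is then isogenous to a product $F\times F'$. As $\End^0(A_w)$ is not commutative, $F'$ is isogenous to $F$, and so $D$ embeds in $M_2(\End^0(F))$. Since $D\not\simeq M_2(\QQ)$, we must have $\End^0(F)\neq\QQ$.

\subsection{The class $\lambda_g\lambda_{g-1}$}\label{sec:hodge}
Let $\EE$ be the Hodge bundle, with Chern classes $\lambda_i$, and write $\lambda\coloneqq\lambda_1$. For a projective variety $Z$ of dimension $2g-1+k$, with $k\ge0$, carrying a family of stable curves of genus $g$, we set
\[
 I(Z)\coloneqq\int_Z\lambda_g\lambda_{g-1}\lambda^k .
\]
The $\lambda_i$ act on the rational Chow groups of $\Mbar_g$, so $I(Z)$ is also defined for subvarieties $Z\subset\Mbar_g$. It can be computed, up to a positive factor, on any finite cover of $Z$ that carries a family. We need three known properties.

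\begin{enumerate}
\item[(a)] \emph{We always have $I(Z)\ge0$.} The Hodge bundle of a family of stable curves is nef \cite{Fuj}, and a monomial in the Chern classes of a nef vector bundle has non-negative degree on a projective variety of the corresponding dimension \cite[\S2]{DPS}.

\item[(b)] \emph{If all fibers of the family are singular, then $I(Z)=0$} \cite{Fab}. Indeed, on the cover $\Mbar_{g-1,2}$ of $\Delta_0$ the bundle $\EE$ has a trivial quotient, so that $\lambda_g=0$. On $\Mbar_{i,1}\times\Mbar_{j,1}$, with $i+j=g$, we have $\EE=\EE'\oplus\EE''$ and
\[
 \lambda_g\lambda_{g-1}=(\lambda_i')^2\lambda_j''\lambda_{j-1}''+\lambda_i'\lambda_{i-1}'(\lambda_j'')^2.
\]
This is zero, because $\lambda_h^2=0$ in genus $h$ by Mumford's relation $c(\EE)c(\EE^\vee)=1$.

\item[(c)] \emph{We have $I(\overline{\Hc}_g)>0$.} This integral was computed by Faber and Pandharipande \cite{FP}; see also \cite{BCT}. It is a positive multiple of $(2^{2g}-1)|B_{2g}|$, where $B_{2g}\ne0$ is the Bernoulli number.
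\end{enumerate}

\subsection{Outline of the constructions}
A double cover of a curve, branched at two points $x_1\ne x_2$, is given by a square root of $\Oc(x_1+x_2)$. If there are points $r_1,r_2$ with
\begin{equation}\label{eq:relation}
 x_1+2r_1\sim x_2+2r_2,
\end{equation}
then $\Oc(x_1+r_1-r_2)$ is such a square root, and we will see that the corresponding cover carries a pencil of degree $3$. Over a complete curve of genus $3$ curves, the quadruples $(x_1,x_2,r_1,r_2)$ form a projective fivefold, on which \eqref{eq:relation} imposes three conditions. We can therefore afford one more equation, and we spend it on keeping $x_1$ and $x_2$ apart: with $f$ as in Proposition~\ref{prop:genus3}, we ask that $f(x_1)-f(x_2)$ be a fixed non-zero point of~$E$.

For item \eqref{item:2} of the theorem we follow the point of view of \cite{Fab}, that $\lambda_g\lambda_{g-1}$ behaves numerically like the class of a complete subvariety of $\Mc_g$. Multiplying it by a power of $\lambda$ gives a curve class on the closure of $V$ with $\delta=0$ and $\lambda>0$. Actual curves with small $\delta/\lambda$ are then provided by the duality theorem of \cite{BDPP}.

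\section{Constructions of the families}

\subsection{A complete family of genus 3 covers of a fixed elliptic curve}\label{sec:g3}
We first prove Proposition~\ref{prop:genus3}. We glue $E$ to the abelian surfaces of Sec.~\ref{sec:qm} along a finite subgroup. Gluing constructions were used to produce complete families of indecomposable abelian varieties by Flapan \cite{Fla}.

We begin by choosing the polarization. Let $L_1\in N$ be a primitive vector in the open cone of Sec.~\ref{sec:qm}, and complete it to a basis $L_1,L',L''$ of $N$. For $n\gg0$ the class $L_2\coloneqq nL_1+L'$ also lies in that cone. The class
\[
 L\coloneqq L_1+L_2=(n+1)L_1+L'
\]
is primitive in $N$, hence in $H^2(A_w,\ZZ)$. It is therefore a polarization of type $(1,d)$, where $2d=L^2\ge L_1^2+L_2^2\ge4$. As a sum of two ample classes, it satisfies
\begin{equation}\label{eq:degree}
 L\cdot F\ge2\quad\text{for every $w\in W$ and every curve $F\subset A_w$.}
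\end{equation}

Equip $\Lambda$ with the alternating form $L$, and equip $\Lambda_E\coloneqq H_1(E,\ZZ)$ with $d$ times its principal polarization. Each of the discriminant groups $\Lambda^\vee/\Lambda$ and $\Lambda_E^\vee/\Lambda_E$ is isomorphic to $(\ZZ/d\ZZ)^2$, with a non-degenerate alternating pairing with values in $\QQ/\ZZ$. After replacing $W$ by a finite \'etale cover, the monodromy acts trivially on $\Lambda^\vee/\Lambda$. Choose an isomorphism between the two groups that changes the sign of the pairing. Its graph defines a monodromy invariant overlattice of $\Lambda_E\oplus\Lambda$ of index $d^2$. On this overlattice the sum of the two forms is integral, and has determinant $d^2\cdot d^2/d^4=1$.

We thus obtain a non-isotrivial family $(J,\Theta)\to W$ of principally polarized abelian threefolds, isogenous to $E\times A$. The graph meets each discriminant group trivially, so $E$ and $A_w$ embed in $J_w$. By construction $\Theta\cdot E=d$ and $\Theta|_{A_w}=L$.

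We claim that no $(J_w,\Theta)$ is a product of principally polarized abelian varieties of positive dimension. Such a product would have a factor of dimension $1$, that is, an elliptic curve $F\subset J_w$ with $\Theta\cdot F=1$. Consider the two homomorphisms
\[
 F\to J_w/A_w,\qquad F\to J_w/E,
\]
whose targets are isogenous to $E$ and to $A_w$, respectively. If both were non-zero, then $E$ would be isogenous to an elliptic curve in $A_w$, and would have complex multiplication by Sec.~\ref{sec:qm}. If the first is zero, then $F\subset A_w$, and $\Theta\cdot F\ge2$ by \eqref{eq:degree}. If the second is zero, then $F=E$, and $\Theta\cdot F=d\ge2$. This proves the claim.

The geometric generic fiber of $J$ is then indecomposable as well. By \cite{OU}, an indecomposable principally polarized abelian threefold over an algebraically closed field is the Jacobian of a smooth curve. After replacing $W$ by a finite cover, this curve is defined over $\CC(W)$, has a rational point, and extends to a family of stable curves $Y\to W$. By the uniqueness of semi-abelian models, the relative Jacobian of $Y$ is $(J,\Theta)$. Hence every $Y_w$ is of compact type with indecomposable Jacobian, which means that it is smooth. So $Y\to W$ is a Kodaira fibration of genus $3$.

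Finally, the rational point extends to a section, which gives an Abel--Jacobi map $Y\to J$. The quotient $J/A$ is the constant family with fiber $E/E[d]\simeq E$, and we let $f$ be the composition
\[
 f:Y\longrightarrow J\longrightarrow J/A\longrightarrow E.
\]
Since $Y_w$ generates $J_w$, the map $f$ is non-constant on every fiber. This proves Proposition~\ref{prop:genus3}.

\subsection{A complete curve in the trigonal locus of genus 6}
We now prove item \eqref{item:1} of Theorem~\ref{thm:main}, keeping the notation of Sec.~\ref{sec:g3}. Let
\[
 P\coloneqq Y\times_WY\times_WY\times_WY,
\]
a smooth projective fivefold, whose points we write as $(x_1,x_2,r_1,r_2)$. For $t\in E$, set
\[
 Z_t\coloneqq\{\,(x_1,x_2,r_1,r_2)\in P\ :\ x_1+2r_1\sim x_2+2r_2,\quad f(x_1)-f(x_2)=t\,\}.
\]
The first condition defines the preimage of the zero section under a morphism $P\to J$, so it is locally given by three equations. The second is locally given by one. Therefore $Z_t$ is closed, and each of its irreducible components has dimension at least $1$.

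We must show that $Z_t$ is non-empty for some $t\ne0$. The variety $\Mc_3\setminus\Hc_3$ of smooth plane quartics is affine, and $W\to\Mc_3$ is non-constant, so some fiber $Y_0$ is hyperelliptic. Let $\iota$ be its hyperelliptic involution and let $q$ be a Weierstrass point. For $y\in Y_0$ we have $y+\iota y\sim2q$, and thus
\[
 f(y)-f(\iota y)=2f(y)-2f(q).
\]
This is a non-constant function of $y$. We choose $y$ for which its value $t$ is not zero. Since $y+2q\sim\iota y+2y$, the point
\[
 z_0\coloneqq(y,\iota y,q,y)
\]
lies in $Z_t$. Let $B_0\subset Z_t$ be an irreducible projective curve through $z_0$, and let $B$ be its normalization.

On $Y_B\coloneqq Y\times_WB$ we regard $x_1,x_2,r_1,r_2$ as sections. The first two are disjoint, because $t\neq0$. Put $M\coloneqq\Oc(x_1+r_1-r_2)$. By \eqref{eq:relation}, the line bundle $M^{\otimes2}(-x_1-x_2)$ is trivial on every fiber, so it is the pullback of a line bundle on $B$. After replacing $B$ by a double cover, the latter has even degree, and thus has a square root. Twisting $M$ by the inverse of this root, which does not change it on the fibers, we arrange that $M^{\otimes2}\simeq\Oc(x_1+x_2)$. Let
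\[
 \pi:C\to Y_B
\]
be the associated double cover. Its branch divisor $x_1+x_2$ is \'etale over $B$. Hence $C\to B$ is smooth with connected fibers, which have genus $6$ by the Riemann--Hurwitz formula.

Next we exhibit the pencil of degree $3$. Fix $b\in B$, and let $R_1,R_2\in C_b$ be the ramification points, so that $\pi^*x_i=2R_i$ and $\pi^*M\simeq\Oc(R_1+R_2)$. The definition of $M$ gives $R_1+R_2\sim 2R_1+\pi^*r_1-\pi^*r_2$, that is,
\begin{equation}\label{eq:pencil}
 R_1+\pi^*r_1\sim R_2+\pi^*r_2.
\end{equation}
Both sides are effective divisors of degree $3$. They are distinct, since $R_1$ has odd multiplicity in the first and even multiplicity in the second. Thus every $C_b$ has gonality at most $3$.

It remains to check that the moduli map $B\to\Tc_6$ is non-constant. Suppose that all the $C_b$ are isomorphic. A curve of genus $6$ has finitely many involutions, so the pointed curves $(Y_b,x_1,x_2)$ fall into finitely many isomorphism classes. The map $W\to\Mc_3$ has finite fibers, and a curve of genus $3$ has finitely many automorphisms. It follows that $B_0$ lies over a single point $w\in W$, and that $x_1$ and $x_2$ are constant on $B_0$. By \eqref{eq:relation}, the class of $r_1-r_2$ in $J_w$ is then one of the finitely many halves of the non-zero class of $x_2-x_1$, so it is constant and non-zero.

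However, a non-zero class can be written as $r_1-r_2$ in at most two ways. Indeed, if $r_1-r_2\sim r_1'-r_2'$ with $r_1\ne r_2$ and $(r_1,r_2)\ne(r_1',r_2')$, then $r_1+r_2'$ and $r_1'+r_2$ are distinct linearly equivalent divisors. This forces $Y_w$ to be hyperelliptic, with $r_1'$ conjugate to $r_2$ and $r_2'$ conjugate to $r_1$. Hence $B_0$ would be finite, a contradiction.

The image of $B$ is therefore a complete curve in $\Tc_6$. It is not contained in the closed affine subvariety $\Hc_6$, so all but finitely many fibers have gonality exactly $3$. This proves item \eqref{item:1}. We note that over $z_0$ we have $r_2=x_1$, so that both sides of \eqref{eq:pencil} contain $R_1$, and this fiber is hyperelliptic.

\subsection{Fibrations of slope close to 12 in every genus}
We finally prove item \eqref{item:2} of Theorem~\ref{thm:main}. Bars will denote closures in $\Mbar_g$. We first show that
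\begin{equation}\label{eq:positive}
 I(\overline V)>0\quad\text{for every irreducible closed $V\subset\Mc_g$ containing $\Hc_g$,}
\end{equation}
by induction on $\dim V$. For $V=\Hc_g$ this is property (c) of Sec.~\ref{sec:hodge}.

Suppose that $V\ne\Hc_g$. A multiple of $\lambda$ is the pullback of the hyperplane class under a morphism $\Mbar_g\to\PP^r$, namely the extended Torelli map to the Satake compactification. This morphism is injective on $\Mc_g$, so the image of $\overline\Hc_g$ has smaller dimension than that of $\overline V$. Hence for some $m>0$ there is a section of $m\lambda$ that vanishes on $\Hc_g$ but not identically on $V$. Write its divisor on $\overline V$ as $\sum a_iD_i$, with $a_i>0$ and $D_i$ irreducible. One component, say $D_1$, contains $\Hc_g$. It is the closure of an irreducible closed subvariety of $\Mc_g$ that contains $\Hc_g$ and has dimension $\dim V-1$. By property (a) and the inductive hypothesis,
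\[
 m\,I(\overline V)=\sum a_i\,I(D_i)\ge a_1\,I(D_1)>0,
\]
which proves \eqref{eq:positive}.

Now let $V$ be as in the theorem, so that $n\coloneqq\dim V\ge2g$. Choose a smooth projective variety $X$ carrying a family of stable curves whose moduli map is generically finite onto $\overline V$. We write $\delta$ for the pullback of the boundary, which is an effective divisor on $X$, and consider the curve class
\[
 \gamma\coloneqq\lambda_g\lambda_{g-1}\lambda^{n-2g}\cap[X].
\]
For every prime divisor $G\subset X$ we have $\gamma\cdot G=I(G)\ge0$ by (a). Thus $\gamma$ is non-negative on the pseudo-effective cone of $X$. Moreover, $\gamma\cdot\delta=0$ by (b), and $\gamma\cdot\lambda=I(X)>0$ by \eqref{eq:positive}. We may assume that $\varepsilon$ is rational, and we conclude that the $\QQ$-divisor $\delta-\varepsilon\lambda$ is not pseudo-effective.

By \cite[Thm.~0.2]{BDPP}, a line bundle on a smooth projective variety is pseudo-effective if it has non-negative degree on every irreducible curve that moves in a family covering the variety. Through a general point of $X$ there thus passes an irreducible curve $B$ with $\delta\cdot B<\varepsilon\,\lambda\cdot B$. This curve is not contained in the support of $\delta$, so
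\[
 0\le\delta\cdot B<\varepsilon\,\lambda\cdot B .
\]
In particular $\lambda\cdot B>0$, and the family over $B$ has non-constant moduli. We pull it back to the normalization of $B$ and take the minimal resolution of the total space. This is a semistable fibration whose smooth fibers lie in $V$, and its slope is
\[
 12-\frac{\delta\cdot B}{\lambda\cdot B}>12-\varepsilon .
\]
Taking $V=\Tc_g$ gives the last assertion of item \eqref{item:2}, and completes the proof of Theorem~\ref{thm:main}.

\end{document}
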